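\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\HP{{\mathcal H}(P)}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Non-extendable homeomorphisms of the pseudo-arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54F15, 37B45, 37E30, 54C25}
\keywords{pseudo-arc, planar embeddings, stable homeomorphism, generic homeomorphism}

\begin{abstract}
A homeomorphism of the pseudo-arc is essentially extendable if it extends to a homeomorphism of the plane under at least one planar embedding. We prove that no stable homeomorphism other than the identity is essentially extendable, which answers a question of Brechner and Lewis. We also prove that a generic homeomorphism is not essentially extendable. In fact, none of its non-zero powers is a factor of a surface homeomorphism restricted to an invariant continuum. Finally, we construct continuum many non-equivalent planar embeddings under which only the identity extends. Thus the group of extendable homeomorphisms does not determine the embedding, which answers a question of Brechner.
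\end{abstract}

\maketitle

\section{Introduction}

A basic problem shared by Continuum Theory and surface dynamics is to decide which homeomorphisms of a planar continuum can occur as restrictions of homeomorphisms of the plane. The difficulty is that the embedding is not prescribed. For the pseudo-arc there are continuum many non-equivalent embeddings to choose from, as Lewis showed in \cite{LewEmb}, and an obstruction has to apply to all of them.

There are many positive results. Lewis \cite{LewPer} obtained periodic homeomorphisms of the pseudo-arc from rotations of the plane. By the theorem of Barge \& Martin \cite{BM}, the natural extension of any interval map is the restriction of a planar homeomorphism. This covers, for example, the transitive homeomorphism of the pseudo-arc found by Minc \& Transue \cite{MT}. Homeomorphisms of a different kind, the stable ones, were studied by Brechner \cite{Bre} in connection with planar embeddings. Lewis \cite{LewSt} proved that non-trivial stable homeomorphisms exist. Kennedy \cite{Ken} showed that they are plentiful: every homeomorphism of a proper subcontinuum extends to a homeomorphism of the pseudo-arc which is the identity outside a prescribed neighbourhood of that subcontinuum.

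We fix some terminology. Maps are continuous, and a \emph{continuum} is a non-empty compact connected metric space. It is \emph{chainable} if it has maps to an interval with arbitrarily small fibres. It is \emph{hereditarily indecomposable} if any two of its subcontinua are disjoint or nested. The \emph{pseudo-arc} $P$ is the unique non-degenerate continuum with both properties. We write $\HP$ for its group of homeomorphisms with the uniform topology. A homeomorphism is \emph{stable} if it is a finite composition of homeomorphisms, each equal to the identity on some non-empty open set. We call $h\in\HP$ \emph{extendable} under an embedding $\varphi\colon P\to\R^2$ if $\varphi h\varphi^{-1}$ extends to a homeomorphism of $\R^2$, and \emph{essentially extendable} if this happens for some $\varphi$. Two planar continua are \emph{equivalent} if a homeomorphism of $\R^2$ carries one onto the other. A \emph{surface} is a connected metrizable $2$-manifold without boundary. It need not be compact or orientable.

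The following questions are recorded in the 1983 problem list of Lewis \cite{LewProb}, reprinted with updates in \cite{Pearl}. We know of no earlier answer to either.

\medskip
{\bf Question 1} (Brechner \& Lewis). Is some stable homeomorphism of the pseudo-arc, other than the identity, essentially extendable?

{\bf Question 2} (Brechner). Is a planar embedding of the pseudo-arc characterized by its group of extendable homeomorphisms?
\medskip

Section~\ref{sec:prelim} collects the known results that we use. In Section~\ref{sec:stable} we answer Question~1 in the negative. The argument applies to every hereditarily indecomposable continuum in every surface. It shows that a homeomorphism which preserves composants cannot be extended even locally, near any point that it moves (Theorem~\ref{thm:local}).

In Sections~\ref{sec:obstruction} and~\ref{sec:generic} we show that non-extendability is typical. Section~\ref{sec:obstruction} gives a cohomological restriction on invariant sets of surface homeomorphisms. In Section~\ref{sec:generic} we prove that a comeager set of $h\in\HP$ violates it. For these $h$, no power $h^k$ with $k\neq0$ is even a factor of a surface homeomorphism on an invariant continuum (Theorem~\ref{thm:generic}).

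In Section~\ref{sec:rigid} we construct continuum many pairwise non-equivalent planar pseudo-arcs whose groups of extendable homeomorphisms are all trivial (Theorem~\ref{thm:rigid}). So the answer to Question~2 is also negative.

\section{Preliminaries on the pseudo-arc}\label{sec:prelim}

Our general reference is \cite{Nadler}. Let $X$ be a non-degenerate hereditarily indecomposable continuum. Its proper subcontinua are nowhere dense. Two points are in the same \emph{composant} if some proper subcontinuum contains both. The composants partition $X$ into uncountably many dense sets.

Fix a \emph{Whitney map} $\mu$. This is a function on subcontinua of $X$ which is continuous in the Hausdorff metric, strictly increasing under inclusion, zero on points, and satisfies $\mu(X)=1$. For $x\in X$ and $t\in[0,1]$ there is exactly one subcontinuum $Q_t(x)\ni x$ with $\mu(Q_t(x))=t$. For fixed $t$ these continua partition $X$. They depend continuously on $x$, because if $x_n\to x$, then every limit point of $Q_t(x_n)$ contains $x$ and has $\mu$-value $t$. These decompositions go back to Kelley \cite{Kel}.

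\begin{lemma}\label{lem:wire}
Let $U,U'$ be non-empty open subsets of a continuum $M$ with disjoint closures. Then $M\setminus(U\cup U')$ contains a continuum which meets both $\Cl U$ and $\Cl U'$.
\end{lemma}
\begin{proof}
Otherwise, by the cut wire theorem \cite[5.2]{Nadler}, $M\setminus(U\cup U')$ is the union of disjoint closed sets $F,F'$ with $F\cap\Cl U'=F'\cap\Cl U=\emptyset$. Then $F\cup\Cl U$ and $F'\cup\Cl U'$ disconnect $M$.
\end{proof}

A continuum $X$ has \emph{span zero} if every subcontinuum of $X\times X$ whose two projections are equal meets the diagonal. A point $x$ of a planar continuum $X$ is \emph{accessible} if some arc in the plane ends at $x$ and otherwise misses $X$. Accessible points are dense in every nowhere dense planar continuum.

\begin{theorem}\label{thm:known}
Let $K$ be a chainable continuum and let $\eps>0$.
\begin{itemize}
\item[(a)] {\rm(Bing \cite{Bing})} If $a,b$ lie in different composants of $P$, there is a map $P\to[0,1]$ with fibres of diameter less than $\eps$ which sends $a$ to $0$ and $b$ to $1$.
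\item[(b)] {\rm(Mioduszewski \cite{Mio})} $K$ is a continuous image of $P$.
\item[(c)] {\rm(Irwin \& Solecki \cite{IS})} For surjections $\alpha,\beta\colon P\to K$ there is $g\in\HP$ with $d(\alpha g,\beta)<\eps$.
\item[(d)] {\rm(Read \cite{Read})} If $q$ maps a continuum $Z$ onto $K$, then every subcontinuum of $K$ is the $q$-image of a subcontinuum of $Z$.
\item[(e)] {\rm(\cite[Chapter XII]{Nadler})} Two maps from a continuum to $K$, one of which is onto, agree at some point. In particular, $K$ has span zero and the fixed point property.
\item[(f)] {\rm(Hoehn \& Oversteegen \cite{HO})} A non-degenerate hereditarily indecomposable continuum with span zero is a pseudo-arc.
\item[(g)] {\rm(Lewis \cite{LewEmb})} There is a pseudo-arc $L\subset\R^2$ in which no two accessible points lie in the same composant.
\end{itemize}
\end{theorem}

\begin{definition}
Take a finite sequence of disjoint arcs and pseudo-arcs, each with an initial and a final point. For an arc these are its two endpoints, and for a pseudo-arc they lie in different composants. Identifying the final point of each term with the initial point of the next gives a \emph{string}.
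\end{definition}

\begin{lemma}\label{lem:string}
Every string is chainable. Every continuum which is a finite union of pseudo-arcs is a continuous image of $P$.
\end{lemma}
\begin{proof}
For the first claim, map the $i$th term onto $[i,i+1]$ with small fibres, using Theorem~\ref{thm:known}(a). For the second, list the pseudo-arcs, with repetitions, so that consecutive ones meet. Give each an entry and an exit point, the exit point of one being the entry point of the next. Replace each term by two copies of itself, glued at a point outside the composants of its entry and exit points. The result is a string which maps onto the given continuum. Now apply Theorem~\ref{thm:known}(b).
\end{proof}

\section{Extendability of stable homeomorphisms}\label{sec:stable}

In this section $X$ is a non-degenerate hereditarily indecomposable continuum in a surface $S$, and $h$ is a homeomorphism of $X$. Put
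$$E(h):=\{x\in X: x\text{ and }h(x)\text{ lie in the same composant}\}.$$

\begin{lemma}\label{lem:large}
If $E(h)$ is not meager in $X$, then there is $s<1$ such that $h(K)=K$ for every subcontinuum $K$ with $\mu(K)\geq s$. In particular, $E(h)=X$.
\end{lemma}
\begin{proof}
The set $E(h)$ is the union of the closed sets $\{x:h(x)\in Q_t(x)\}$ over rational $t<1$. So there are $t<1$ and a non-empty open $U\subset X$ such that $h(x)\in Q_t(x)$ for all $x\in U$.

Let $K$ be a subcontinuum which meets $U$ and has $\mu(K)>t$. For $x\in K\cap U$ we have $h(x)\in Q_t(x)\subsetneq K$. Hence $K$ contains the non-empty open subset $h(K\cap U)$ of $h(K)$. The continua $K$ and $h(K)$ are therefore nested, and $K$ is not a proper subcontinuum of $h(K)$. Suppose that $h(K)\subsetneq K$. Choose $x\in K\cap U$ in a composant of $K$ which misses $h(K)$. Then the proper subcontinuum $Q_t(x)$ of $K$ joins $x$ to $h(K)$, a contradiction. Thus $h(K)=K$.

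The subcontinua which miss $U$ form a compact family not containing $X$. So every $s<1$ close enough to $1$ has the required property.
\end{proof}

\begin{lemma}\label{lem:K3n}
Let $G_1,G_2,G_3\subset S$ be connected sets with pairwise disjoint compact closures. Then $X$ does not contain infinitely many pairwise disjoint continua, each of which misses $G_1\cup G_2\cup G_3$ and meets all three closures.
\end{lemma}
\begin{proof}
Triangulate $S$, and take a compact connected subsurface $S_0$ whose interior contains $X$ and the three closures. Suppose that $L_1,\ldots,L_n$ are continua as in the statement. We show that the complete bipartite graph $K_{3,n}$ is a minor of a graph in $S_0$, and hence embeds in $S_0$. By Euler's formula this bounds $n$ in terms of $S_0$.

Choose disjoint open sets $W_j$ with $\Cl G_j\subset W_j\subset S_0$, and points $o_j\in G_j$. The set $G_j$ lies in one component of $W_j\setminus\bigcup_iL_i$, and it accumulates on each $L_i$. So there is a polygonal path $\gamma_{ij}$ in $W_j$ from $o_j$ to $L_i$ which misses $L_k$ for all $k\neq i$. Take pairwise disjoint connected compact polyhedral neighbourhoods $M_i\subset S_0$ of the $L_i$, so small that $M_i$ misses every $o_j$ and every $\gamma_{kj}$ with $k\neq i$.

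Stop $\gamma_{ij}$ at its first point $e_{ij}$ in $M_i$, and let $T_j$ be the union of the stopped paths starting at $o_j$. The graphs $T_1,T_2,T_3$ are disjoint, $T_j\cap M_i=\{e_{ij}\}$, and $T_j\setminus\bigcup_iM_i$ is connected. Join $e_{i1},e_{i2},e_{i3}$ by a tree in $M_i$. These $n$ trees together with $T_1,T_2,T_3$ form a graph with a $K_{3,n}$ minor.
\end{proof}

\begin{definition}
We call $h$ \emph{locally extendable} at $y\in X$ if there are a neighbourhood $W$ of $y$ in $S$ and a map $\tilde h\colon W\to S$ such that $\tilde h=h$ on $W\cap X$ and $\tilde h(W\setminus X)\subset S\setminus X$. The map $\tilde h$ need not be injective.
\end{definition}

\begin{theorem}\label{thm:local}
If $E(h)$ is not meager in $X$ and $h$ is locally extendable at $y$, then $h(y)=y$.
\end{theorem}
\begin{proof}
Suppose that $h(y)\neq y$. Take $s$ from Lemma~\ref{lem:large} and write $Q=Q_s$. Choose $a\in X$ outside the composant which contains $y$ and $h(y)$. For small open disks $D\ni a$ and $B\ni y$ in $S$, with $\Cl B\subset W$, put
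$$U_1:=\{x\in X:Q(x)\cap D\neq\emptyset\},\qquad U_2:=B\cap X,\qquad U_3:=h(U_2),$$
$$G_1:=D\cup U_1,\qquad G_2:=B,\qquad G_3:=\tilde h(B).$$
Each $G_j$ is connected, $G_j\cap X=U_j$, and $U_j$ is open in $X$. As the disks shrink, $G_1,G_2,G_3$ converge to the disjoint sets $Q(a),\{y\},\{h(y)\}$. So we may assume that their closures are compact and pairwise disjoint.

Fix any composant of $X$. It is dense, so it contains a continuum which meets $U_1$ and $U_2$. By Lemma~\ref{lem:wire} it contains a continuum $M$ which misses $U_1\cup U_2\cup U_3$ and meets both $\Cl U_1$ and $\Cl U_2\cup\Cl U_3$. Take $z\in M\cap\Cl U_1$. Since $U_1$ is a union of elements of the continuous decomposition $Q$, we have $Q(z)\subset\Cl U_1\setminus U_1$. Thus $M':=M\cup Q(z)$ is a continuum in the same composant which still misses $G_1\cup G_2\cup G_3$.

Now $\mu(M')\geq s$, so $h(M')=M'$. Since $M'$ meets one of the sets $\Cl U_2$ and $\Cl U_3=h(\Cl U_2)$, it meets both. Hence $M'$ meets all three sets $\Cl G_j$. Different composants give disjoint continua $M'$, which contradicts Lemma~\ref{lem:K3n}.
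\end{proof}

\begin{corollary}\label{cor:stable}
No stable homeomorphism of $X$ other than the identity extends to a homeomorphism of $S$. In particular, the identity is the only essentially extendable stable homeomorphism of the pseudo-arc.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:large}, a homeomorphism which is the identity on a non-empty open set preserves every composant. So does a composition of such homeomorphisms. Apply Theorem~\ref{thm:local} at every point.
\end{proof}

\begin{corollary}
Let $H_1,H_2$ be homeomorphisms of $S$ with $H_1(X)=H_2(X)=X$. If they agree on a non-empty open subset of $X$, or induce the same permutation of its composants, then they agree on $X$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:local} to the restriction of $H_2^{-1}H_1$.
\end{proof}

\begin{remark}
Indecomposability alone is not enough. The standard Knaster continuum meets some rectangle in a Cantor set of parallel arcs. Sliding along these arcs inside the rectangle gives a non-trivial extendable stable homeomorphism.
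\end{remark}

\section{Trapping sets of surface homeomorphisms}\label{sec:obstruction}

Odometers are known to impose restrictions on low-dimensional dynamics near them, see Thomas \cite{Tho} and Bell \& Meyer \cite{BeMe}. We need a restriction for continua which are permuted like an odometer. As in Conley index theory (see \cite{Mro}), we look at the induced map on the cohomology of a suitable pair.

Let $\F$ be the field with two elements and let $\Z_2$ be the ring of dyadic integers. We use \v Cech cohomology with coefficients in $\F$. A closed set $V$ is \emph{trapping} for a map $h$ if $h(V)\subset\Int V$. Given disjoint trapping sets $V_0,V_1$, a \emph{bridge} is a continuum which meets both.

\begin{definition}\label{def:odometer}
A homeomorphism $h$ of a compact metric space $X$ has an \emph{odometer of bridges} if there are disjoint trapping sets $V_0,V_1$, a closed set $Y\subset X$ and a map $c\colon Y\to\Z_2$ such that:
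\begin{itemize}
\item[(1)] $Y$ contains a bridge;
\item[(2)] if $x\in Y$ and $h(x)\notin V_0\cup V_1$, then $h(x)\in Y$ and $c(h(x))=c(x)+1$.
\end{itemize}
\end{definition}

\begin{definition}
An \emph{infinite Jordan chain} of a linear map $T$ is a sequence $(u_n)_{n\geq0}$ with $(T-1)u_0=0$ and $(T-1)u_{n+1}=u_n$ for all $n$. It is \emph{proper} if $u_0\neq0$.
\end{definition}

\begin{lemma}\label{lem:chain}
In the setting of Definition~\ref{def:odometer}, put $V=V_0\cup V_1$ and $Z=Y\cup V$. Then $h(Z)\subset Z$, and the map $h^*$ on $H^1(Z,V)$ has a proper infinite Jordan chain.
\end{lemma}
\begin{proof}
The inclusion follows from (2). Choose a map $\pi\colon X\to[0,1]$ equal to $i$ on $V_i$. For a locally constant $\phi\colon\Z_2\to\Z$ define $w_\phi\colon(Z,V)\to(\R/\Z,0)$ by
$$w_\phi(x)=\phi(c(x))\,\pi(x)\bmod 1\quad\text{for }x\in Y,\qquad w_\phi=0\quad\text{on }V.$$
The two formulas agree on $Y\cap V$. Let $u(\phi)\in H^1(Z,V)$ be the pull-back of the generator. It is additive in $\phi$, so it depends only on $\phi$ modulo $2$.

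For $x\in Y$ we have $w_\phi(h(x))=\phi(c(x)+1)\,\pi(h(x))\bmod1$. This follows from (2) if $h(x)\notin V$, and otherwise both sides vanish. Since $\pi h=\pi$ on $V$, the linear homotopy from $\pi h$ to $\pi$ gives
$$h^*u(\phi)=u(\phi(\,\cdot+1)).$$
Let $\phi_n(z)\in\{0,1\}$ be the parity of the dyadic integer $\binom zn$. This function is locally constant. By Pascal's rule, $u_n:=u(\phi_n)$ is an infinite Jordan chain.

The class $u_0$ is the coboundary of the indicator function of $V_1$, viewed in $H^0(V)$. Since $Z$ contains a bridge, that function has no locally constant extension to $Z$. So $u_0\neq0$.
\end{proof}

Let $\Lambda:=\F[t,t^{-1}]$. For a vector space $B$ over $\F$ we write $B_\Lambda:=B\otimes\Lambda$, and we extend linear maps $\Lambda$-linearly without changing their names.

\begin{remark}\label{rem:noether}
In a finitely generated $\Lambda$-module, every infinite Jordan chain of $t$ is identically zero. Indeed, $\Lambda$ is Noetherian, so the kernels of $(t-1)^k$ stabilize at some $k_0$. Then $(t-1)^{k_0}$ kills the whole chain, and $u_n=(t-1)^{k_0}u_{n+k_0}=0$. Taking coordinates, we get the same conclusion in any direct sum of finitely generated modules.
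\end{remark}

\begin{proposition}\label{prop:nochain}
Let $H$ be a homeomorphism of a surface $S$, let $Z\subset S$ be compact with $H(Z)\subset Z$, and let $V\subset Z$ be trapping for $H|_Z$, the interior being taken in $Z$. Then the induced map $T$ on $G:=H^1(Z,V)$ has no proper infinite Jordan chain.
\end{proposition}
\begin{proof}
Choose a compact polyhedral neighbourhood $N$ of $V$ in $S$ so small that $H(Z\cap N)\subset V$. Choose another one, $N'$, contained in $N\cap H^{-1}(N)$. Put
$$B:=H^1(Z,Z\cap N),\qquad C:=H^2_c(S\setminus(Z\cup N)),$$
and define $B',C'$ in the same way from $N'$. The sequence of the triple $(S,Z\cup N,N)$ with compact supports contains the exact part
$$H^1_c(S\setminus N)\longrightarrow B\overset{\delta}{\longrightarrow}C\longrightarrow H^2_c(S\setminus N).$$
For an open set $O\subset S$, the space $H^2_c(O)$ has a natural basis indexed by the components of $O$. Thus the last term is finite-dimensional. The first map factors through $H^1(S_0,N)$, where $S_0$ is a compact polyhedron containing $Z\cup N$. Hence $\delta$ has finite-dimensional kernel and cokernel. The same holds for $\delta'\colon B'\to C'$.

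Both the identity and $H$ map the triple $(S,Z\cup N',N')$ to $(S,Z\cup N,N)$. Denote the induced maps $B\to B'$ and $C\to C'$ by $i$ for the identity and by $f$ for $H$. They intertwine $\delta$ and $\delta'$. On $C$ they are induced by the open embeddings $\id$ and $H^{-1}$ of $S\setminus(Z\cup N)$ in $S\setminus(Z\cup N')$. So they send basis vectors to basis vectors. Put
$$\Phi:=f-ti,\qquad M:=B'_\Lambda/\Phi(B_\Lambda),\qquad \widehat M:=C'_\Lambda/\Phi(C_\Lambda).$$
The map $\delta'$ induces a homomorphism $\bar\delta\colon M\to\widehat M$.

\emph{Step 1: every infinite Jordan chain of $t$ in $M$ is zero.}
The relations defining $\widehat M$ identify $f(\gamma)t^k$ with $i(\gamma)t^{k+1}$, for basis vectors $\gamma$ of $C$ and $k\in\Z$. These are identifications between members of an $\F$-basis of $C'_\Lambda$. So $\widehat M$ has an $\F$-basis which is permuted by $t$. Splitting this basis into orbits writes $\widehat M$ as a direct sum of cyclic modules. By Remark~\ref{rem:noether}, every infinite Jordan chain in $M$ lies in $\ker\bar\delta$.

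It remains to see that $\ker\bar\delta$ is finitely generated. Write $C=\delta(B)+C_0$ with $C_0$ finite-dimensional. Let $b'\in B'_\Lambda$ represent an element of $\ker\bar\delta$. Then $\delta'b'=\Phi(\delta b+c_0)$ for some $b\in B_\Lambda$ and $c_0\in(C_0)_\Lambda$. The representative $b'-\Phi b$ of the same element lies in
$$(\delta')^{-1}\big(\Phi((C_0)_\Lambda)\big).$$
This module is finitely generated, because $(\ker\delta')_\Lambda$ and $\Phi((C_0)_\Lambda)$ are finitely generated and $\Lambda$ is Noetherian. Remark~\ref{rem:noether} completes the step.

\emph{Step 2: a proper chain in $G$ gives a proper chain in $M$.}
Let $e\colon G\to B$ be induced by $H\colon(Z,Z\cap N)\to(Z,V)$. Let $r\colon B'\to G$ be induced by the inclusion $(Z,V)\to(Z,Z\cap N')$. By functoriality,
$$rie=T,\qquad rf=Tri,\qquad fe=ieT.$$
Let $(u_n)$ be a proper infinite Jordan chain of $T$, and let $w_n\in M$ be the class of $ieu_n$. In $M$ we have $[ieTu]=[feu]=t[ieu]$ for all $u\in G$. So $(w_n)$ is an infinite Jordan chain of $t$.

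Suppose that $w_0=0$. Then $t^l\,ieu_0=\Phi(b)$ for some $l\geq0$ and $b\in B\otimes\F[t]$. Apply the linear map $B'\otimes\F[t]\to G$ given by $b't^k\mapsto T^krb'$. The right side goes to $0$, since $rf=Tri$. The left side goes to $T^{l+1}u_0=u_0\neq0$. Hence $w_0\neq0$, which contradicts Step~1.
\end{proof}

Lemma~\ref{lem:chain} and Proposition~\ref{prop:nochain} together give the obstruction.

\begin{corollary}\label{cor:obstruction}
If $H$ is a homeomorphism of a surface and $X$ is a compact set with $H(X)=X$, then $H|_X$ has no odometer of bridges.
\end{corollary}

\section{Generic homeomorphisms of the pseudo-arc}\label{sec:generic}

We now produce odometers of bridges by perturbation. Building odometers from nested cycles is familiar from generic dynamics on manifolds, see Akin, Hurley \& Kennedy \cite{AHK}. The perturbations will be prescribed by relations, an approach used for the pseudo-arc by Bice \& Malicki \cite{BiMa}. The version that we need follows from Theorem~\ref{thm:known}(c).

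\begin{lemma}\label{lem:model}
Let $h\in\HP$, let $K$ be a chainable continuum, and let $\theta\colon K\to P$ be onto. Let $R\subset K\times K$ be a continuous image of $P$ which projects onto both factors, and assume that $\theta(y)=h(\theta(x))$ for all $(x,y)\in R$. Then for every $\eps>0$ there are $h'\in\HP$ and a surjection $\rho\colon P\to K$ such that:
\begin{itemize}
\item[(1)] $d(h',h)<\eps$ and $d(\theta\rho,\id)<\eps$;
\item[(2)] for every $x\in P$ there is $y\in K$ with $(\rho(x),y)\in R$ and $d(\rho(h'(x)),y)<\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(\alpha,\beta)\colon P\to R$ be onto, and let $\eta>0$. By Theorem~\ref{thm:known}(c) there are $g,v\in\HP$ with $d(\alpha g,\beta)<\eta$ and $d(v,\theta\alpha)<\eta$. Put $h'=vgv^{-1}$ and $\rho=\alpha v^{-1}$. Then $d(\theta\rho,\id)<\eta$ and $d(\rho h',\beta v^{-1})<\eta$. For $\eta\leq\eps$ this gives (2), with $y=\beta(v^{-1}(x))$. Moreover, in the list
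$$h',\qquad\theta\rho h',\qquad\theta\beta v^{-1}=h\theta\rho,\qquad h$$
consecutive maps are uniformly close when $\eta$ is small, by uniform continuity of $\theta$ and $h$. This gives (1).
\end{proof}

For disjoint non-empty closed sets $V_0,V_1\subset P$, let $\mathcal U(V_0,V_1)$ be the open set of those $h\in\HP$ for which both sets are trapping.

\begin{lemma}\label{lem:traps}
The union of the sets $\mathcal U(V_0,V_1)$ is dense in $\HP$.
\end{lemma}
\begin{proof}
Let $h\in\HP$ and let $p$ be a fixed point of $h$. Form a string $K=P_0\cup[0,1]\cup P_1$ by attaching a copy $P_i$ of $P$, at its point $p$, to the endpoint $i$ of the interval. Let $\theta\colon K\to P$ be the identity on both copies and send the interval to $p$. Let $\hat h\colon K\to K$ equal $h$ on both copies. On the interval let it be an increasing homeomorphism with $\hat h(\frac13)<\frac13$ and $\hat h(\frac23)>\frac23$.

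Then $\theta\hat h=h\theta$, and $K_0=P_0\cup[0,\frac13]$ and $K_1=[\frac23,1]\cup P_1$ are trapping for $\hat h$. Apply Lemma~\ref{lem:model} to the graph of $\hat h$. For small $\eps$, the sets $\rho^{-1}(K_0)$ and $\rho^{-1}(K_1)$ are trapping for $h'$.
\end{proof}

Fix $V_0,V_1$ with $\mathcal U(V_0,V_1)\neq\emptyset$. Write $V=V_0\cup V_1$ and $F=P\setminus\Int V$.

\begin{definition}
A \emph{cycle of length $m$} for $h\in\mathcal U(V_0,V_1)$ is a family $(C_j)_{j\in\Z/m\Z}$ of pairwise disjoint clopen subsets of $F$ such that $C_0$ contains a bridge and $h(C_j)\subset C_{j+1}\cup\Int V$ for all $j$. A cycle $(D_j)$ of length $2m$ \emph{doubles} it if $D_j\subset C_{j\bmod m}$ for all $j$.
\end{definition}

\begin{remark}\label{rem:cycles}
The sets $C_j\cup\Int V$ are open in $P$. So a given family is a cycle for an open set of homeomorphisms. By Lemma~\ref{lem:wire}, $(F)$ is a cycle of length one for every $h\in\mathcal U(V_0,V_1)$.
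\end{remark}

\begin{lemma}\label{lem:double}
Let $(C_j)$ be a cycle of length $m$ for $h$. Arbitrarily close to $h$ there is $h'\in\mathcal U(V_0,V_1)$ for which $(C_j)$ is a cycle and is doubled by another cycle.
\end{lemma}
\begin{proof}
Let $A$ be the image under $h^m$ of a bridge in $C_0$. It is a proper subcontinuum, it lies in $C_0\cup\Int V$, and it meets $\Int V_0$ and $\Int V_1$. Choose $a,b\in\Int V_0$ in different composants.

Take copies $P_i=P\times\{i\}$ for $0\leq i<4m$. For $i<4m-1$, glue $P_i$ to $P_{i+1}$ at $a$ if $i$ is even and at $b$ if $i$ is odd. This gives a string $K$, with a natural projection $\theta\colon K\to P$. Consider the pseudo-arcs
$$\Gamma_{i,k}:=\{((x,i),(h(x),k)):x\in P\}\subset K\times K.$$
Note that $\Gamma_{i,k}$ meets $\Gamma_{i+1,k}$ and $\Gamma_{i,k+1}$ whenever these are defined. Let $R$ be the union of all $\Gamma_{i,k}$ such that
$$i\text{ is odd},\qquad\text{or}\qquad i\text{ is even and }k\equiv i+2\pmod{4m}.$$
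For each odd $i$ the union of the $\Gamma_{i,k}$ is connected. The single piece with a given even $i$ meets the unions belonging to the neighbouring odd indices. Hence $R$ is connected, and it is a continuous image of $P$ by Lemma~\ref{lem:string}. It projects onto both factors, so Lemma~\ref{lem:model} applies.

Let $F^+$ be a compact neighbourhood of $F$ in $P$ which misses $a$ and $b$. Take $h'$ and $\rho$ from Lemma~\ref{lem:model}, with $\eps$ so small that:
\begin{itemize}
\item[(i)] $h'\in\mathcal U(V_0,V_1)$ and $(C_j)$ is a cycle for $h'$;
\item[(ii)] $\theta\rho(F)\subset F^+$;
\item[(iii)] the distance from $F^+\times\{i\}$ to $P_k$ exceeds $\eps$ whenever $i\neq k$;
\item[(iv)] every continuum within Hausdorff distance $\eps$ of $A$ lies in $C_0\cup\Int V$ and meets $\Int V_0$ and $\Int V_1$.
\end{itemize}
For $j\in\Z/2m\Z$ put $D_j:=C_{j\bmod m}\cap\rho^{-1}(P_{2j})$, reading the index $2j$ modulo $4m$. By (ii), the sets $F\cap\rho^{-1}(P_i)$ form a finite partition of $F$ into closed sets. So the $D_j$ are disjoint and clopen in $F$.

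Let $x\in D_j$ and suppose that $h'(x)\in F$. By (i), $h'(x)\in C_{(j+1)\bmod m}$. The point $\rho(x)$ lies in no copy other than $P_{2j}$, so $(\rho(x),y)\in R$ implies $y\in P_{2j+2}$. Thus $\rho(h'(x))$ is within $\eps$ of $P_{2j+2}$. By (ii) and (iii) it lies in $P_{2j+2}$. Hence $h'(x)\in D_{j+1}$.

Finally, Theorem~\ref{thm:known}(d) gives a continuum $A'\subset P$ with $\rho(A')=A\times\{0\}$. Since $\theta\rho(A')=A$, condition (iv) applies to $A'$. So $A'\cap F\subset D_0$, and $A'\cap F$ contains a bridge by Lemma~\ref{lem:wire}.
\end{proof}

\begin{proposition}\label{prop:generic}
The homeomorphisms which have an odometer of bridges form a comeager subset of $\HP$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:traps} and separability, countably many of the sets $\mathcal U(V_0,V_1)$ have a dense union. It therefore suffices to work in one of them.

For a finite family $\mathbf C$ of clopen subsets of $F$, let $\mathcal O(\mathbf C)$ be the set of $h$ for which $\mathbf C$ is a cycle. Let $\mathcal O'(\mathbf C)\subset\mathcal O(\mathbf C)$ consist of those $h$ for which it is doubled by some cycle. Both sets are open, and $\mathcal O(\mathbf C)\setminus\mathcal O'(\mathbf C)$ is nowhere dense by Lemma~\ref{lem:double}. A compact metric space has only countably many clopen subsets. So for $h$ outside a meager set, every cycle is doubled by another one.

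For such $h$, start with $(F)$ and choose cycles $(C^n_j)$ of length $2^n$, each doubling the previous one. Put $Y=\bigcap_n\bigcup_jC^n_j$. Define $c\colon Y\to\Z_2$ by $c(x)\equiv j\pmod{2^n}$ for $x\in C^n_j$. This map is continuous and satisfies Definition~\ref{def:odometer}(2). Choose a bridge in each $C_0^n$. A Hausdorff limit of a subsequence is a bridge in $\bigcap_nC^n_0\subset Y$.
\end{proof}

\begin{theorem}\label{thm:generic}
There is a comeager set of $h\in\HP$ with the following property. Let $k\neq0$, let $H$ be a homeomorphism of a surface, and let $X$ be a continuum in that surface with $H(X)=X$. Then there is no surjection $q\colon X\to P$ with $q\circ H=h^k\circ q$. In particular, the essentially extendable homeomorphisms form a meager subset of $\HP$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:generic} we may assume that $h$ has an odometer of bridges $(V_0,V_1,Y,c)$. Suppose that $q$ exists. Replacing $H$ by $H^{-1}$ if necessary, assume that $k>0$. The map $c$ is constant on a bridge $A\subset Y$. After subtracting a constant, it is zero there.

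Put $Y'=c^{-1}(k\Z_2)$ and $c'=c/k$ on $Y'$. Let $x\in Y'$ and $h^k(x)\notin V_0\cup V_1$. Then none of $h(x),\ldots,h^k(x)$ lies in $V_0\cup V_1$, so $h^k(x)\in Y$ and $c(h^k(x))=c(x)+k$. Thus $(V_0,V_1,Y',c')$ is an odometer of bridges for $h^k$.

By Theorem~\ref{thm:known}(d), $A$ is the $q$-image of a subcontinuum of $X$. Therefore
$$\big(q^{-1}(V_0),\,q^{-1}(V_1),\,q^{-1}(Y'),\,c'\circ q\big)$$
is an odometer of bridges for $H|_X$. This contradicts Corollary~\ref{cor:obstruction}.
\end{proof}

Together with the theorem of Barge \& Martin quoted in the introduction, this gives the following.

\begin{corollary}
A generic homeomorphism of the pseudo-arc is not a factor of the natural extension of any interval map.
\end{corollary}

\begin{remark}
Connectedness of $X$ is needed in Theorem~\ref{thm:generic}. Every homeomorphism of a compact metric space is a factor of a homeomorphism of the Cantor set, and every homeomorphism of a planar Cantor set extends to the plane.
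\end{remark}

{\bf Question.} Are the essentially extendable homeomorphisms dense in $\HP$?

\section{Embeddings under which only the identity extends}\label{sec:rigid}

We replace a dense set of accessible points by pairwise non-equivalent pseudo-arcs. Replacing points by continua is a classical device, see Anderson \& Choquet \cite{AC} and Ma\'ckowiak \cite{Mac}. So is forcing rigidity by a dense family of distinct markers, see de Groot \& Wille \cite{GW}. Here the markers are homeomorphic to each other and to the whole space, so we have to recognize them by their position in the plane.

\begin{definition}
Let $X\subset\R^2$ be a pseudo-arc. If a composant of $X$ contains at least two accessible points, the closure of its set of accessible points is called a \emph{face} of $X$. A subcontinuum $A$ of a continuum is \emph{terminal} if every subcontinuum which meets $A$ either contains $A$ or is contained in $A$.
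\end{definition}

A homeomorphism of the plane carries the faces of a pseudo-arc onto the faces of its image. The pseudo-arc $L$ of Theorem~\ref{thm:known}(g) has no faces.

\begin{lemma}\label{lem:insert}
Let $p$ be an accessible point of a continuum $X\subset\R^2$, and let $A\subset\R^2$ be a pseudo-arc. There are an arbitrarily small closed disk $\Delta$ around $p$, a continuum $A'\subset\Int\Delta$ equivalent to $A$, and a map $\psi\colon\R^2\to\R^2$ such that:
\begin{itemize}
\item[(1)] $\psi$ is the identity outside $\Delta$, sends $A'$ to $p$, and maps $\R^2\setminus A'$ homeomorphically onto $\R^2\setminus\{p\}$;
\item[(2)] $A'$ is terminal in the continuum $X':=\psi^{-1}(X)$;
\item[(3)] the accessible points of $X'$ which lie in $A'$ are dense in $A'$.
\end{itemize}
\end{lemma}
\begin{proof}
The chainable continuum $A$ does not separate the plane. Let $\phi\colon\{|z|>1\}\to\C\setminus A$ be a conformal isomorphism with $\phi(\infty)=\infty$, and write $\phi(r,\tau):=\phi((1+r)e^{i\tau})$.

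We first find a curve which lands at one point of the unit circle and whose image accumulates on all of $A$. This is essentially a theorem of Rutt \cite{Rutt}. For a closed interval $I$, the limit points of $\phi(r,\tau)$ with $r\to0$ and $\tau\in I$ form a subcontinuum $A_I$ of $A$. We have $A_{[0,2\pi]}=A$, since $A$ is nowhere dense. If $A_I=A$, then indecomposability gives $A_{I'}=A$ for one half $I'$ of $I$. So there are nested intervals $I_n$, shrinking to a point $\omega_0$, with $A_{I_n}=A$. Choose $r_n$ strictly decreasing to $0$ and $\tau_n\in I_n$ so that the points $\phi(r_n,\tau_n)$ accumulate at every point of $A$. Linear interpolation gives a map $\omega\colon(0,1]\to\R$ such that, as $r\to0$, $\omega(r)$ tends to $\omega_0$ and $\phi(r,\omega(r))$ accumulates at every point of $A$.

By the Schoenflies theorem we can choose $\Delta$ with topological polar coordinates $(r,\tau)\in[0,1]\times[-\pi,\pi]$ centred at $p$, such that the radius $\tau=\pm\pi$ meets $X$ only in $p$. There is a map $\eta\colon(0,1]\to(0,\pi)$ with $|\tau|\leq\eta(r)$ for all $(r,\tau)\in X\cap\Delta\setminus\{p\}$. Choose a continuous function $\delta$ with $0<\delta(r)\leq r$ such that
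\begin{equation}\label{eq:cusp}
|\phi(r,\omega(r)+\tau)-\phi(r,\omega(r))|\leq r\qquad\text{whenever }|\tau|\leq\delta(r).
\end{equation}
Let $\lambda_r$ be the odd increasing homeomorphism of $[-\pi,\pi]$ which sends $\eta(r)$ to $\delta(r)$ and is affine on $[0,\eta(r)]$ and $[\eta(r),\pi]$. Then
$$\chi(r,\tau):=\phi(r,\omega(r)+\lambda_r(\tau))$$
is a homeomorphism of $\Delta\setminus\{p\}$ onto $\Delta^*\setminus A$, where $\Delta^*$ is the closed disk bounded by $\phi(\{|z|=2\})$. Extend $\chi|_{\partial\Delta}$ to a homeomorphism $g$ of the plane, and put $A'=g^{-1}(A)$. Define $\psi$ as $\chi^{-1}g$ on $\Delta\setminus A'$, as $p$ on $A'$, and as the identity elsewhere. This map is continuous and satisfies (1).

Let $K\subset X'$ be a continuum which meets both $A'$ and its complement. Then $\psi(K)$ contains a point with radial coordinate $r$ for every small $r>0$. By \eqref{eq:cusp}, $g(K)$ contains a point within $r$ of $\phi(r,\omega(r))$ for every such $r$. Hence $g(K)\supset A$, which proves (2).

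If an arc ends at a point of $A$ and otherwise misses $A$, then its $\phi$-preimage lands at a point of the unit circle. Arcs with different endpoints in $A$ give different landing points \cite[Proposition 2.14]{Pom}. The set $\phi^{-1}\chi(X\cap\Delta\setminus\{p\})$ accumulates on the circle only at $e^{i\omega_0}$. So all accessible points of $A$, with at most one exception, are accessible points of $g(X')$. This proves (3).
\end{proof}

\begin{proposition}\label{prop:faces}
Let $(p_j)$ be a finite or infinite sequence of distinct accessible points of $L$, and let $A_j\subset\R^2$ be pseudo-arcs. There are a pseudo-arc $X\subset\R^2$ and a surjection $\Psi\colon X\to L$ whose non-degenerate fibres are exactly the sets $A'_j:=\Psi^{-1}(p_j)$. Each $A_j'$ is equivalent to $A_j$, and the $A'_j$ are exactly the faces of $X$.
\end{proposition}
\begin{proof}
Put $X_0=L$. Suppose that $\psi_1,\ldots,\psi_{n-1}$ and $X_{n-1}=(\psi_1\cdots\psi_{n-1})^{-1}(L)$ have been defined. The point $p_n$ has a single preimage in $X_{n-1}$. That preimage is accessible, since an arc accessing $p_n$ lifts to an arc. Apply Lemma~\ref{lem:insert} there with $A_n$, to obtain $\Delta_n$, $A'_n$ and $\psi_n$. Choose $\Delta_n$ disjoint from $A'_1,\ldots,A'_{n-1}$, and so small that $\Delta_n$ and all its images $\psi_k\cdots\psi_{n-1}(\Delta_n)$ have diameter less than $2^{-n}$. If the sequence has ended, put $\psi_n=\id$.

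For every $k\geq0$ the maps $\psi_{k+1}\cdots\psi_n$ converge uniformly to a proper surjection $\Psi_k$ of the plane. It moves points by at most $2^{-k}$ and is the identity on $A'_1\cup\dots\cup A'_k$. Put $\Psi=\Psi_0$, so that $\Psi=\psi_1\cdots\psi_k\Psi_k$. The fibre $\Psi^{-1}(y)$ lies within $2^{-k}$ of $(\psi_1\cdots\psi_k)^{-1}(y)$, for every $k$. It follows that $\Psi^{-1}(p_j)=A'_j$ and that all other fibres are points. In particular $X:=\Psi^{-1}(L)$ is a continuum.

We have $X=\Psi_j^{-1}(X_j)$ and $\Psi_j^{-1}(A'_j)=A'_j$, and $\Psi_j$ is the identity on $A_j'$. So the image of a subcontinuum of $X$ which meets $A'_j$ and its complement contains $A_j'$, and hence so does the subcontinuum itself. Thus $A'_j$ is terminal in $X$. Also, the fibres of $\Psi_j$ over $A'_j\cup(\R^2\setminus X_j)$ are points. Therefore arcs which access $X_j$ at points of $A'_j$ lift to arcs which access $X$. So accessible points of $X$ are dense in $A'_j$.

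\emph{$X$ is a pseudo-arc.} Every subcontinuum of $X$ either lies in a fibre or is a union of fibres. Since $L$ and the fibres are hereditarily indecomposable, so is $X$. By Theorem~\ref{thm:known}(f) it remains to check that $X$ has span zero.

Let $Z\subset X\times X$ be a continuum with equal projections. As $L$ has span zero, $Z$ meets $A\times A$ for some fibre $A$. If $A$ is a point, or if $Z\subset A\times A$, then $Z$ meets the diagonal. Otherwise let $Z_0$ be a component of $Z\cap(A\times A)$, and choose subcontinua $Z_n$ of $Z$ which properly contain $Z_0$ and converge to it. No $Z_n$ lies in $A\times A$, so one projection of $Z_n$ contains the terminal continuum $A$. In the limit, one projection of $Z_0$ equals $A$. By Theorem~\ref{thm:known}(e), $Z_0$ meets the diagonal.

\emph{The faces of $X$.} The map $\Psi$ sends accessible points of $X$ to accessible points of $L$. By terminality it sends proper subcontinua to proper subcontinua. So two accessible points in one composant of $X$ have the same image in $L$, and they lie in one $A'_j$. Since accessible points are dense in every $A'_j$, these sets are exactly the faces.
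\end{proof}

\begin{theorem}\label{thm:rigid}
There are continuum many pairwise non-equivalent pseudo-arcs $X\subset\R^2$ such that every homeomorphism of the plane which maps $X$ onto itself is the identity on $X$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:faces}, for every $k\in\N$ there is a planar pseudo-arc $B_k$ with exactly $k$ faces. The $B_k$ are pairwise non-equivalent. Fix a dense sequence $(p_j)$ of distinct accessible points of $L$. For an infinite set $\Sigma=\{k_1<k_2<\cdots\}\subset\N$, apply Proposition~\ref{prop:faces} with $A_j=B_{k_j}$ and call the result $X_\Sigma$. Then $k\in\Sigma$ if and only if $X_\Sigma$ has a face equivalent to $B_k$. So different sets $\Sigma$ give non-equivalent pseudo-arcs.

Let $H$ be a homeomorphism of the plane with $H(X_\Sigma)=X_\Sigma$. It permutes the faces. These are pairwise non-equivalent, so $H(A'_j)=A'_j$ for all $j$. Take $x\in X_\Sigma\setminus\bigcup_jA'_j$ and choose $p_{j_n}\to\Psi(x)$. The fibre over $\Psi(x)$ is $\{x\}$, so $A'_{j_n}\to\{x\}$ and thus $H(x)=x$. Such points $x$ are dense in $X_\Sigma$ by the Baire category theorem. Hence $H$ is the identity on $X_\Sigma$.
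\end{proof}

\begin{corollary}
The group of extendable homeomorphisms, as a subgroup of $\HP$, does not determine a planar embedding of the pseudo-arc, even up to equivalence of its image.
\end{corollary}

\end{document}
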